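\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\I{{\mathbf{I}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[The least singular value under sparse noise]{Smoothed analysis of the least singular value: optimal exponents at every level of sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a fixed $n\times n$ matrix and let $N_n$ have iid complex entries, with $d$ non-zero entries per row on average. Tao and Vu bounded the lower tail of the least singular value of $M+N_n$ in terms of $\|M\|$ when $d$ is of order $n$. We find the best possible exponent in such a bound for $d=n^{\alpha}$, for every $0<\alpha\le 1$. We also treat sparser noise, down to the threshold: if $(1+\eps)\log n\le d=n^{o(1)}$, $\|M\|\le L$ and $d\le L\le\exp(n^{1/4})$, then the least singular value is typically at least $L^{-(1+o(1))\log n/\log d}$, and the constant $1$ is sharp.

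The noise may be discrete and needs only a first moment. The matrix $M$ enters only through the lengths of its rows and columns.
\end{abstract}
\maketitle

\section{Introduction}

For an $n\times n$ matrix $M$ with singular values $s_1(M)\ge\dots\ge s_n(M)$, the condition number $\kappa(M)=s_1(M)/s_n(M)$ governs the accuracy with which one can solve $Mx=b$. The smoothed analysis of Spielman and Teng \cite{ST} studies this quantity for $M_n:=M+N_n$, where $M$ is arbitrary and $N_n$ is random noise. The largest singular value is at most $\|M\|+\|N_n\|$, so the real task is a bound of the form
\begin{equation}\label{form}
\P(s_n(M_n)\le n^{-B})\le n^{-A+o(1)}.
\end{equation}

Noise in a computation is usually discrete, and it often affects only a few entries. When noise is added on purpose, to regularize a matrix, one also wants it to be sparse, since it has to be generated and stored. This suggests the following problem.

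\vskip2mm
{\bf Question.} How sparse can iid noise be and still regularize every $M$? For a given sparsity and a given size of $M$, what is the best $B$ in \eqref{form}?
\vskip2mm

We answer both parts in the following model. Let $x$ be a fixed complex random variable with $x\neq0$ almost surely and $\E|x|<\infty$. The entries of $N_n$ are iid copies of
$$\xi:=\I_p\,x,$$
where $\I_p$ is an independent indicator variable of mean $p=p(n)\in(0,1]$. If $x$ is constant, we require $p$ to stay bounded away from $1$. We put $d:=pn$. Every fixed non-constant distribution with finite mean has this form, with $p$ constant.

We call $M$ \emph{$L$-bounded} if all its rows and columns have Euclidean length at most $L$. This holds in particular if $\|M\|\le L$.

The symbols $O,\Omega,\ll,\gg,o$ have their usual meaning as $n\to\infty$, and $n$ is always large. Implied constants may depend on $x$ and on the parameters declared fixed (and on the distance of $p$ from $1$ if $x$ is constant), but never on $M$. We write $u\cdot v=\sum u_jv_j$ and $a_+=\max(a,0)$. For $v\in\C^n$, $v_k^*$ is the $k$th largest of the $|v_j|$, and $v_J$ is $v$ with the coordinates outside $J$ set to zero.

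\section{Previous results}

For dense gaussian noise, Sankar, Spielman and Teng \cite{SST} proved $\P(s_n(M_n)\le t)\ll n^{1/2}t$ for all $M$, so that $B=A+1/2$. Our starting point is the main theorem of Tao and Vu \cite{TV}, in the form given in their erratum.

\begin{theorem}\label{thm:TV}
Let $\xi$ be a fixed random variable with mean zero and finite non-zero variance. Let $\gamma\ge1/2$, $A\ge0$ and $\|M\|\le n^\gamma$. Then
$$\P(s_n(M_n)\le n^{-(2A+2)\gamma+1/2})\ll n^{-A+o(1)}+\P(\|N_n\|\ge n^\gamma).$$
\end{theorem}

They also showed that $B$ has to depend on $\gamma$. Jain, Sah and Sawhney \cite{JSS} used $M=\diag(L,\dots,L,0)$ to show that $B=\Omega(\gamma\sqrt A)$ is necessary. For real subgaussian noise and $1/2<\gamma<1$, Dong \cite{Dong} obtained $B=A+2\gamma-1/2$. For such noise the gaussian bound holds, with an exponentially small additive error, if $M=0$ \cite{RV}, if $\|M\|_{HS}=O(n)$ \cite{LTV}, and if $\Omega(n)$ singular values of $M$ are $O(\sqrt n)$ \cite{JSS}.

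Less is known for sparse noise. For $d=n^\alpha$, Tao and Vu \cite[Theorem 2.9]{TVcir} proved \eqref{form} with some large $B$. Basak and Rudelson \cite{BR} reached $d\ge C\log n$ for real diagonal $M$ of norm $O(\sqrt d)$, and Rudelson and Tikhomirov \cite{RT} treated still smaller $d$ for scalar $M$. For general $M$ of polynomial norm and complex gaussian $x$, Shah, Srivastava and Zeng \cite{SSZ} reached $d$ of order $\log^6n$, with a condition number $n^{O(\log n/\log\log n)}$. Their proof uses the density of $x$. Perturbations with dependent entries, designed to use little randomness, are constructed in \cite{CDDR}.

\section{Main result}

For $0<\alpha\le1$ put $Q_{-1}=Q_0=0$ and $Q_k:=\frac12\sum_{j=1}^k(j\alpha-1)_+$. For $A>0$ define
\begin{equation}\label{Bdef}
B(\alpha,\gamma,A):=A+1-\frac\alpha2+\max_{k\ge0:\ Q_k<A}\big(k(\gamma-\alpha)-Q_{k-1}\big).
\end{equation}

\begin{theorem}\label{thm:main}
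Fix $0<\alpha\le1$, $\gamma\ge\alpha/2$ and $A>0$. If $d=n^{\alpha+o(1)}$ and $M$ is $n^\gamma$-bounded, then
$$\P\big(s_n(M_n)\le n^{-B(\alpha,\gamma,A)}\big)\le n^{-A+o(1)}.$$
\end{theorem}

For sparser noise the answer is simpler. Write $\ell:=\log n/\log d$.

\begin{theorem}\label{thm:sparse}
Fix $\eps_0,\eps,A>0$. There is $c>0$ such that the following holds. If $(1+\eps_0)\log n\le d=n^{o(1)}$, $d\le L\le\exp(n^{1/4})$ and $M$ is $L$-bounded, then for all $0\le\rho\le1$
$$\P\big(s_n(M_n)\le\rho L^{-(1+\eps)\ell}\big)\le\rho+n^{-A}+e^{-cd}.$$
\end{theorem}

The threshold $\log n$ cannot be lowered, since for $d\le(1-\eps_0)\log n$ the matrix $N_n$ has a zero row with probability $1-o(1)$. The exponents cannot be lowered either.

\begin{theorem}\label{thm:lower}
Let $x=\pm1$ with equal probabilities.
\begin{itemize}
\item[(i)] Let $\alpha,\gamma,A$ be as in Theorem \ref{thm:main} and let $d=n^\alpha$. For every sufficiently small fixed $\theta\ge0$ there is $M$ with $\|M\|\le n^\gamma$ and
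$$\P\big(s_n(M_n)\le n^{-B(\alpha,\gamma,A)+\theta}\big)\ge n^{-A+\theta-o(1)}.$$
\item[(ii)] Fix $0<\eps<1$, and let $\log n\le d=n^{o(1)}$ and $L\ge d$. For $M=\diag(0,L,\dots,L)$ we have $s_n(M_n)\le L^{-(1-\eps)\ell}$ with probability $1-o(1)$. For every $0<\rho\le1$ there is $M$ with $\|M\|\le L$ and $\P(s_n(M_n)\le\rho L^{-(1-\eps)\ell})\ge\rho/3$.
\end{itemize}
\end{theorem}

If $\gamma\le\alpha$, then $B=A+1-\alpha/2$. Thus the size of $M$ plays no role until its rows or columns are longer than $d$. For small $A$ we have $B=A+1-\alpha/2+\lfloor1/\alpha\rfloor(\gamma-\alpha)_+$, which jumps at $\alpha=1,\frac12,\frac13,\dots$ when $\gamma>\alpha$.

In the dense case $Q_k=k(k-1)/4$, so $Q_k<A$ forces $k\le1+2\min(A,\sqrt A)$. This gives the following.

\begin{corollary}
Let $\xi$ be a fixed non-constant random variable with finite mean, let $\gamma\ge1/2$ and $A>0$, and let $M$ be $n^\gamma$-bounded. Then \eqref{form} holds with
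$$B=A+\tfrac12+\big(1+2\min(A,\sqrt A)\big)(\gamma-1)_+ .$$
In particular $\kappa(M_n)\le(\|M\|+\|N_n\|)n^B$ with probability at least $1-n^{-A+o(1)}$.
\end{corollary}

This contains Theorem \ref{thm:TV}. The exponent is strictly smaller for every $\gamma>1/2$, the hypotheses are weaker, and the term $\P(\|N_n\|\ge n^\gamma)$ is gone.

Two losses remain in our results. We do not remove the factor $n^{o(1)}$, which is absent in the special cases of \cite{RV,LTV,JSS}. We also do not find the best $c$ in Theorem \ref{thm:sparse}, so for $d=O(\log n)$ the tail is determined only down to a small power of $1/n$.

Theorem \ref{thm:lower} is proved in the next section. Section \ref{sec:ball} collects small ball estimates. In Section \ref{sec:reduce} we deduce Theorems \ref{thm:main} and \ref{thm:sparse} from four lemmas, which occupy the remaining sections. As in \cite{TV}, we compare the small ball probabilities of an almost null vector at scales a factor $L$ apart. There each comparison gains the same amount. Here a correlation inequality shows that the gain increases from one comparison to the next.

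\section{Theorem \ref{thm:lower}: The influence of $M$ and $d$}

We use the Neumann series argument of \cite{JSS}, with a block of variable size $b$ in place of a single entry. Write
$$M=\begin{pmatrix}M_0&0\\0&LI\end{pmatrix},\qquad N_n=\begin{pmatrix}N_0&U\\V&N'\end{pmatrix},$$
with $M_0,N_0$ of size $b$ and $L\ge d$. Put $\Delta:=d\log^2d$. By Seginer's theorem \cite{Seg}, $\E\|N_n\|$ is at most a constant times the expected largest row or column length, which is $O(\sqrt d)$. So $\|N_n\|\le\sqrt\Delta$ with probability $1-o(1)$.

Condition on $N',V$ of norm at most $\sqrt\Delta$, and set
$$T:=N_0-U(L+N')^{-1}V=\sum_{j\ge1}(-L)^{1-j}T_j,\qquad T_1=N_0,\quad T_j=UN'^{j-2}V.$$
The inverse of $M_0+T$ is a block of $M_n^{-1}$, so $s_n(M_n)\le s_b(M_0+T)$. The rows of $T$ are independent and the $T_j$ are integer matrices. For a unit vector $u$, each coordinate of $T_ju$ has second moment at most $p\Delta^{j-1}\le\Delta^j/n$. Hence each coordinate of $\sum_{j>k}(-L)^{1-j}T_ju$ has $L^2$ norm at most $2\tau$, where
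$$\tau:=L^{-k}\sqrt{\Delta^{k+1}/n}.$$

For (ii), take $b=1$ and $k=\lfloor(1-\eps/2)\ell\rfloor$, so that $\Delta^{k+1}=o(n)$. With probability $1-o(1)$ the integers $T_1,\dots,T_k$ vanish and $|T|\le L^{-k}\le L^{-(1-\eps)\ell}$. This is the first claim. For the second, cover $[-L^{-k},L^{-k}]$ by at most $2/\rho$ intervals of radius $\rho L^{-k}$, and let $-M_0$ be the center of the one most likely to contain $T$.

For (i), put $L=n^\gamma$ and $t=n^{-B+\theta}$. Let $k$ attain the maximum in \eqref{Bdef}, with $k=0$ if $\gamma\le\alpha$. For $\theta\le A-Q_k$ it suffices to find $M$ with
\begin{equation}\label{lowergoal}
\P(s_n(M_n)\le t)\ge n^{-o(1)}\min\big(n^{-Q_k},\ t\,n^{1-\alpha/2+k(\gamma-\alpha)-Q_{k-1}}\big).
\end{equation}

Suppose first that $k\alpha\ge1$, and take $b=1$. With probability at least $1/2$ we have $|T_j|\le\sqrt{\Delta^j/n}\,\log n$ for all $j\le k$, the rest of the series is at most $4\tau$ in modulus, and $|T|\le1+2\Delta/L\le L$. This confines $T$ to $n^{Q_k+o(1)}$ fixed intervals of length at most $8\tau$ in $[-L,L]$. Some subinterval of length at most $t$ therefore has probability at least $n^{-Q_k-o(1)}\min(1,t/\tau)$. Taking $-M_0$ in it gives \eqref{lowergoal}, because $Q_k=Q_{k-1}+(k\alpha-1)/2$.

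Now suppose that $k\alpha<1$. If $k\ge1$, take $b=\lfloor n/(\Delta^k\log n)\rfloor$. A given row then vanishes in all of $T_1,\dots,T_k$ with probability $1-o(1)$. If $k=0$, take instead $b=n$, $T=N_n$ and $\tau=\sqrt p/3$. In both cases Chebyshev's inequality gives
\begin{equation}\label{cheb}
\P(|(Tu)_i|\le10\tau)\ge0.9
\end{equation}
for all $i$ and all unit vectors $u$. Let $M_0=\tau\Gamma$, where $\Gamma$ has iid standard real gaussian entries. Let $X$ be the first row of $\Gamma+T/\tau$, let $W$ consist of the other rows, and let $v$ be a unit vector in $\ker W$. Multiplying on the left by $(1,-XW^+)$, where $W^+$ is the pseudoinverse, shows that
$$s_b(\Gamma+T/\tau)\le|X\cdot v|/\|XW^+\|.$$
By \eqref{cheb}, each row of $W$ is within $O(1)$ of the span of the other rows of $W$ with probability at least $0.7$. The inverse squares of these distances sum to $\|W^+\|_{HS}^2$. So with probability $\Omega(1)$ we have $\|W^+\|_{HS}\gg\sqrt b$ and $|(Tv)_1|\le10\tau$.

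Given such $W$ and $T$, the gaussians $X\cdot v$ and $XW^+$ are independent, and $\|XW^+\|\gg\sqrt b$ with probability $\Omega(1)$ by the Paley--Zygmund inequality. Thus
$$\P(s_n(M_n)\le t)\gg\min(1,t\sqrt b/\tau),\qquad \sqrt b/\tau=n^{1-\alpha/2+k(\gamma-\alpha)+o(1)}.$$
Finally $\|M_0\|\le3\tau\sqrt b\le L$ outside an event of probability $e^{-\Omega(b)}$, so some fixed value of $\Gamma$ gives \eqref{lowergoal}. \qed

\section{Small ball bounds}\label{sec:ball}

From now on $d\ge(1+\eps_0)\log n$, $d\le L\le\exp(n^{1/4})$, and $M$ is $L$-bounded.

Let $\xi'$ be an independent copy of $\xi$. There is a constant $0<c_0<1$ such that $\P(|x|\le1/c_0)\ge0.9$ and
\begin{equation}\label{c0}
\P\big(|\xi|,|\xi'|\le1/c_0,\ |\xi-\xi'|\ge c_0\big)\ge c_0p.
\end{equation}
Let $\nu$ be the law of $\xi-\xi'$ given this event, and let $\bar\xi$ be $\xi$ conditioned on $|\xi|\le1/c_0$. Put $q:=c_0p/2$ and $\omega(z):=\int(1-\cos\Re(zy))\,d\nu(y)$.

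A standard complex gaussian $g$ is normalized by $\E e^{i\Re(gz)}=e^{-|z|^2/2}$. Let $Z_r\in\C^n$ have iid coordinates, each a sum of $\mathrm{Poisson}(r)$ many independent samples from $\nu$. We measure anti-concentration by
$$F_r(v):=-\log\E e^{-|Z_r\cdot v|^2/2}=-\log\E\exp\Big(-r\sum_j\omega(gv_j)\Big).$$

We use two standard facts. Ess\'een's concentration inequality \cite{Ess}, applied to the real or the imaginary parts, shows that independent symmetric complex variables $Y_i$ satisfy
\begin{equation}\label{esseen}
\E e^{-|\sum Y_i|^2/2}\ll\Big(\sum\E\min(1,|Y_i|^2)\Big)^{-1/2}.
\end{equation}
Also, if $\Psi\ge0$ and $\P_*$ has density proportional to $e^{-\Psi}$ with respect to $\P$, then
\begin{equation}\label{gibbs}
\E_*\Psi+\operatorname{Ent}(\P_*|\P)=-\log\E e^{-\Psi},
\end{equation}
where $\operatorname{Ent}\ge0$ is the relative entropy.

The next lemma is the correlation inequality of Regev and Stephens-Davidowitz \cite{RSD} for lattice gaussians, carried over to random walks in the manner of Price \cite{Price}.

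\begin{lemma}[Correlation]\label{lem:corr}
Let $Z$ be a symmetric compound Poisson vector in a Euclidean space, and write $\langle\phi\rangle_U:=\E\phi(Z)e^{-U(Z)}/\E e^{-U(Z)}$. Then non-negative quadratic forms $U_0,U_1,U_2$ satisfy
$\langle e^{-U_2}\rangle_{U_0}\le\langle e^{-U_2}\rangle_{U_0+U_1}$.
\end{lemma}

\begin{proof}
By Poisson approximation, $Z$ is a weak limit of linear images of vectors $k\in\Z^m$ whose coordinates are independent with $\P(k_i=l)\propto\tau_i^{l^2}$, for small $\tau_i$. Also $e^{-U_1}$ and $e^{-U_2}$ are averages of cosines. So it suffices to show that $\cos(a\cdot k)$ and $\cos(b\cdot k)$ have non-negative covariance when $k\in\Z^m$ has law proportional to $e^{-U(k)}$, with $U$ positive definite.

Take an independent copy $k'$ and put $u_\pm=(k\pm k')/2$. The covariance equals $2\E\phi(u_+)\phi(u_-)$, where $\phi(u)=\sin(a\cdot u)\sin(b\cdot u)$. The vectors $u_\pm$ lie in the same coset of $\Z^m$. Given that coset they are iid, as $U(k)+U(k')=2U(u_+)+2U(u_-)$. The covariance is therefore an average of squares.
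\end{proof}

\begin{lemma}\label{lem:F}
Let $0<r\le1$ and $u,v\in\C^n$.
\begin{itemize}
\item[(i)] If the coordinates of $X$ are iid copies of $\xi$, or of $\bar\xi$, then $\E e^{-|X\cdot v-z|^2/2}\le e^{-F_q(v)}$ for all $z\in\C$.
\item[(ii)] $F_r(v_J)\le F_r(v)\le F_r(av)\le F_r(v)+2\log a$ for all $J$ and $a\ge1$.
\item[(iii)] If $\sigma=r\sum_j\min(1,|v_j|^2)$, then $\frac12\log\sigma-O(1)\le F_r(v)\ll\sigma$.
\item[(iv)] $F_r(u\pm v)\le F_r(u)+F_r(v)+\log2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{c0}, the characteristic functions of $\xi$ and $\bar\xi$ have squared modulus at most $1-2q\omega$, which gives (i). The first two inequalities in (ii) are clear from the two formulae for $F_r$. The third holds because the density of $ag$ is at least $a^{-2}$ times that of $g$. Part (iii) follows from \eqref{esseen} and Jensen's inequality. Since $|y\pm z|^2/2\le|y|^2+|z|^2$, Lemma \ref{lem:corr} with $U_0=0$ gives $F_r((u\pm v)/\sqrt2)\le F_r(u)+F_r(v)$. Now (iv) follows from (ii).
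\end{proof}

\begin{lemma}[Two rates]\label{lem:rates}
Let $m\ge2$ be an integer, $\delta=\frac12\log m$, $h(s)=F_r(e^sv)$ and $f(s)=F_{mr}(e^sv)$. Then $f-h$ is non-decreasing. If $h(s_2)\ge h(s_1)+1$, then
\begin{equation}\label{gain}
f(s_2-z)-f(s_1-\delta)\ge\delta-z-O(1)\qquad(0\le z\le\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be iid copies of $Z_r\cdot v$ with sum $S$, so that $S$ has the law of $Z_{mr}\cdot v$. For $a,b>0$ apply Lemma \ref{lem:corr} with $U_0=a|S|^2$, $U_2=b|S|^2$ and $U_1=\tau|S-S_1|^2$, and let $\tau\to\infty$. Since $\P(S=S_1)>0$, we get
$$\frac{\E e^{-(a+b)|S|^2}}{\E e^{-a|S|^2}}\le\frac{\E e^{-(a+b)|S_1|^2}}{\E e^{-a|S_1|^2}}.$$
This is the first claim.

Next let $a=e^{2s_1}/2$ and $b=e^{2(s_2-z)}/2$. Take $U_0=a|S|^2/m$, $U_1=a\sum|S_i|^2-U_0$ and $U_2=b|S|^2$. Since $a/m\le b$, Lemma \ref{lem:F}(ii) gives
$$\langle e^{-U_2}\rangle_{U_0}\ge\tfrac12e^{f(s_1-\delta)-f(s_2-z)}.$$
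Under the weight $e^{-U_0-U_1}$ the $S_i$ are iid and symmetric, and $\exp(-e^{2s_2}|S_i|^2/2)$ has mean at most $e^{h(s_1)-h(s_2)}\le1/e$. So $\min(1,2b|S_i|^2)$ has mean at least $e^{-2z}/2$. By \eqref{esseen}, $\langle e^{-U_2}\rangle_{U_0+U_1}\ll e^{z-\delta}$, and \eqref{gain} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sparse}: preliminary reductions}\label{sec:reduce}

Let $X_1,\dots,X_n$ be the rows of $M_n$, and let $M_n^{(i)}$ be $M_n$ without $X_i$. Put
$$p_*:=\tfrac12\E\big(1-e^{-|\xi-\xi'|^2(\log n)^2/2}\big).$$
Then $p_*\gg p$ by \eqref{c0}, and $p_*\ge(1-o(1))p$ if $p=o(1)$. For a set $J$ of indices, let $J'$ be the random subset that keeps each element independently with probability $\P(|\xi|\le1/c_0)\ge0.9$.

\begin{definition}
Given $t,H,\mu$, an $(n-1)\times n$ matrix $W$ is \emph{good} if
$$\P\big(F_q(v_{J'}/t)<H\big)\le e^{-\mu}$$
whenever $\|v\|_1=1$, $\|Wv\|_\infty\le t$ and $n-|J|\le(\mu+2)/p_*$.
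\end{definition}

\begin{lemma}[Reduction to one row]\label{lem:reduce}
Let $\log n\le\mu=O(\log n)$. Let $\mathcal B$ be the event that some matrix obtained by deleting a row of $M_n$ or of its transpose is not good. Then
$$\P(s_n(M_n)\le t/\log n)\ll e^{-H}\log^{13}n+ne^{-\mu}+\P(\mathcal B).$$
\end{lemma}

In the next three lemmas, $\eps,\eta\in(0,1/10)$ are fixed.

\begin{lemma}[Almost null vectors are spread out]\label{lem:spread}
Let $D=d^{1-\eps}$ and $j_0=\lfloor\log n/\log D\rfloor$. With probability $1-e^{-\Omega(d)}$ the following holds. If $\|v\|_1=1$ and $\|M_n^{(i)}v\|_\infty\le dn^{-1-4\eps}(d/L)^{j_0}$ for some $i$, then there are integers $0\le j\le j_0$ and $b\le n$ with
$$b\ge D^j,\qquad b\gg n/D,\qquad v_b^*\ge n^{-3\eps}b^{-1}(d/L)^j.$$
\end{lemma}

\begin{lemma}[Comparison of scales]\label{lem:count}
There is a constant $C$ such that, with probability $1-e^{-\Omega(n)}$, each $W=M_n^{(i)}$ satisfies
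\begin{equation}\label{compare}
F_r(Lv_J)\ge\min\big(F_q(v)-C,\ \eta rn/8\big)
\end{equation}
whenever $\|Wv\|_\infty\le1$, $\|v\|_\infty\le\exp(n^{1/3})$, $|J|\ge\eta n$ and $0<r\le1$.
\end{lemma}

\begin{lemma}[Increasing gains]\label{lem:grow}
There is a constant $C'\ge3$ such that the following holds. Let $W$ have the property in Lemma \ref{lem:count}. Let $\|v\|_1=1$ and $\|Wv\|_\infty\le t$, where $t\ge\exp(-n^{1/3})$. Suppose that $|J|\ge\eta n$ and that $J$ contains at least $b\ge C'/p$ indices with $|v_j|\ge a$. If $H:=F_q(v_J/t)<\lambda\le d/C'$, then for some integer $k\ge0$
\begin{equation}\label{two}
H\ge\sum_{i=0}^{k-1}G_i\quad\text{and}\quad H\ge(1-\eps)\log\frac{a\sqrt{bp}}t-\sum_{i=1}^k(\log L-G_i)-C',
\end{equation}
where $G_i:=\frac{1-4\eps}2\big(\log\min(bp,d/\lambda)+i\log(d/\lambda)\big)$.
\end{lemma}

Our hypotheses are invariant under transposition. So $\P(\mathcal B)\le e^{-\Omega(d)}$ as soon as the conclusions of Lemmas \ref{lem:spread} and \ref{lem:count} imply that every $M_n^{(i)}$ is good.

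\begin{proof}[Proof of Theorem \ref{thm:main}]
Raising $\gamma$ to $\max(\gamma,\alpha)$ does not change $B$, so assume $\gamma\ge\alpha$ and take $L=\max(n^\gamma,d)$. Put $t=n^{-B}\log n$, $\mu=(A+1)\log n$, $\lambda=A\log n$ and $\eta=1/20$. Let $\eps$ be small. It suffices to prove goodness with $H=(A-O(\eps))\log n$, where the implied constant does not depend on $\eps$.

Let $v,J$ be as in the definition of goodness. We have $j_0=\lfloor1/\alpha\rfloor$ and $Q_{j_0}=0$, so $B\ge1-\alpha/2+j_0(\gamma-\alpha)$. Hence Lemma \ref{lem:spread} applies. It gives $j\le j_0$ and $b=n^\sigma$ with
$$\max(j\alpha,1-\alpha)-O(\eps)\le\sigma\le1,\qquad v_b^*\ge a:=n^{-3\eps}b^{-1}(d/L)^j.$$
As $bp\gg d^\eps$, the set $J$ omits $o(b)$ indices. So, outside probability $e^{-\Omega(b)}\le e^{-\mu}$, the set $J'$ has at least $n/2$ elements, and at least $b/2$ of them index coordinates of modulus at least $a$.

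For such $J'$ write $F_q(v_{J'}/t)=A'\log n$, and suppose $A'<A$. Apply Lemma \ref{lem:grow}. The first part of \eqref{two} gives $k=O(1)$. With $\beta_i:=\frac12(\sigma+(i+1)\alpha-1)$, the two parts become
$$A'\ge\sum_{i=0}^{k-1}\beta_i-O(\eps),\qquad A'\ge B-j(\gamma-\alpha)-k\gamma-\sigma+\sum_{i=0}^k\beta_i-O(\eps).$$
Note that $Q_j=0$ and $\beta_i\ge\frac12((j+i+1)\alpha-1)_+-O(\eps)$. The first inequality therefore gives $A'\ge Q_{j+k}-O(\eps)$, and we are done if $Q_{j+k}\ge A$.

Suppose $Q_{j+k}<A$. For $k\ge1$ we have $\beta_{k-1}+\beta_k-\sigma=k\alpha+\alpha/2-1$, and for $k=0$ we have $\beta_0-\sigma\ge\alpha/2-1$. In both cases the remaining $\beta_i$ sum to at least $Q_{j+k-1}-O(\eps)$. The second inequality and \eqref{Bdef} now give
$$A'\ge B-1+\frac\alpha2-(j+k)(\gamma-\alpha)+Q_{j+k-1}-O(\eps)\ge A-O(\eps).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
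We prove the theorem with $(2A+12)\eps$ in place of $\eps$. By monotonicity it is enough to obtain the bound at the end of this proof for $\rho\ge n^{-A-1}$. Choose $\eta$ with $(1-4\eta)(1+\eps_0)>1$, and put
$$t=\rho L^{-(1+(2A+12)\eps)\ell}\log n,$$
$$\mu=\min\big((A+2)\log n,(1-4\eta)d\big),\qquad\lambda=\min\big((A+1)\log n,d/C'\big).$$
Note that $\ell\to\infty$, $L^\ell\ge n$ and $t\ge\exp(-n^{1/3})$.

Let $v,J$ be as in the definition of goodness. Since $(d/L)^{j_0}\ge nL^{-(1+2\eps)\ell}$, Lemma \ref{lem:spread} shows that $\Omega(d^\eps/p)$ coordinates of $v$ have modulus at least $a_0:=L^{-(1+5\eps)\ell}$. So $F_q(v/a_0)\to\infty$ by Lemma \ref{lem:F}(iii). Apply \eqref{compare} to $v/a_0$, with $r=1/n$ and the set $J_0$ of the $\lceil\eta n\rceil$ smallest coordinates. By Lemma \ref{lem:F}(iii) again, $\max_{j\in J_0}|v_j|\gg a_0/L$. Thus fewer than $\eta n$ coordinates have modulus below $a:=L^{-(1+6\eps)\ell}$.

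We have $|J|\ge(4\eta-o(1))n$, so $|J'|\ge2\eta n$ outside probability $e^{-\Omega(n)}$. If such a $J'$ has $F_q(v_{J'}/t)<\lambda$, apply Lemma \ref{lem:grow} with $b=\eta n$. The first part of \eqref{two} gives $k\ll1+\sqrt{\log n/\log(d/\lambda)}$. This is $O(\sqrt{\log n})$ if $d\le\log^2n$ and $O(\sqrt\ell)$ otherwise, so $k=o(\ell)$. The second part gives
$$F_q(v_{J'}/t)\ge(1-\eps)\log(a/t)-o(\ell\log L)\ge\log(n^\eps/\rho).$$
We therefore have goodness with $H=\min(\lambda,\log(n^\eps/\rho))$. By Lemma \ref{lem:reduce}, the probability in question is $O((\rho n^{-\eps}+n^{-A-1})\log^{13}n)+e^{-\Omega(d)}$, which suffices.
\end{proof}

\section{Reduction to one row}

The usual reduction to distances \cite[Lemma 3.5]{RV} loses a power of $n$ unless the singular vectors are flat, and here they need not be. We weight the rows by a resolvent instead. To decouple the weight of a row from its small ball probability, we first discard a few random directions.

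Let $\zeta=\mu^{-3}$ and $K=\lceil32\mu^7\rceil$. Let $Y\in\C^n$ have iid coordinates, each a sum of $\mathrm{Poisson}(\zeta/2)$ many independent copies of $\xi-\xi'$. Let $V$ be the span of $K$ iid copies $Y_1,\dots,Y_K$ of $Y$, independent of $M_n$. The following argument is modelled on the entropy proof of Chang's lemma \cite{IMR}.

\begin{lemma}\label{lem:rank}
Give $\C^n$ any Hilbert norm for which $\P(\|X_i\|\le1)\ge e^{-\mu}$. Then with probability at least $1/2$, the distances $a_j:=\dist(e_j,V)$ satisfy
\begin{equation}\label{lowrank}
\frac12\sum_j\E_{\xi,\xi'}\big(1-e^{-|\xi-\xi'|^2a_j^2/2}\big)\le\mu+2.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the gaussian complex linear functional with $\E e^{i\Re g(y)}=e^{-\|y\|^2/2}$, and put
$$\Psi(g):=\frac12\sum_j\E_{\xi,\xi'}\big(1-\cos\Re((\xi-\xi')g(e_j))\big).$$
Then $\E_Y\cos\Re g(Y)=e^{-\zeta\Psi(g)}$ and $|\E_{X_i}e^{i\Re g(X_i)}|\le e^{-\Psi(g)}$. The latter gives $\E e^{-\Psi}\ge e^{-\mu-1/2}$, so both terms on the left of \eqref{gibbs} are at most $\mu+1/2$.

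For given $Y_1,\dots,Y_k$ with span $V_k$, let $I_k$ be the relative entropy of the law of $g|_{V_k}$ under $\P_*$ with respect to its gaussian law. Then $0=I_0\le I_1\le\dots\le2\mu$. So there is $k<K$ such that, with probability at least $1/2$ over $Y_1,\dots,Y_k$, we have $\E_{Y_{k+1}}(I_{k+1}-I_k)\le4\mu/K$. Fix such $Y_1,\dots,Y_k$.

Under the gaussian law, the mean of $\cos\Re g(Y_{k+1})$ given $g|_{V_k}$ is at most $e^{-\dist(Y_{k+1},V_k)^2/2}$. By the chain rule and Pinsker's inequality,
$$\E_*\cos\Re g(Y_{k+1})\le e^{-\dist(Y_{k+1},V_k)^2/2}+\sqrt{2(I_{k+1}-I_k)}.$$
Let $g'$ be the gaussian functional attached to the seminorm $\dist(\cdot,V_k)$, and let $Z=\Psi(g')$. Averaging over $Y_{k+1}$ gives
$$1-\zeta(\mu+\tfrac12)\le\E_*e^{-\zeta\Psi}\le\E e^{-\zeta Z}+\zeta/2.$$
Thus $\E(1-e^{-\zeta Z})\le\zeta(\mu+1)$.

A centered real gaussian $G$ with $\E\cos G=u$ has $\E(1-\cos G)^2=\frac32-2u+\frac12u^4\le3(1-u)^2$. By Minkowski's inequality, $\E Z^2\le3(\E Z)^2$. If $\E Z>\mu+2$, scaling $Z$ down to mean $\mu+2$ would give
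$$\E(1-e^{-\zeta Z})\ge\zeta(\mu+2)-\tfrac32\zeta^2(\mu+2)^2>\zeta(\mu+1).$$
So $\E Z\le\mu+2$. This is \eqref{lowrank} for $V_k$, and $V\supset V_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Put $\tau=t/\log n$. Let $\pi_i$ and $\pi_j'$ be the diagonal entries of $\tau^2(M_nM_n^*+\tau^2)^{-1}$ and $\tau^2(M_n^*M_n+\tau^2)^{-1}$. They have the same sum $\Pi$, and $s_n(M_n)\le\tau$ implies $\Pi\ge1/2$. Transposition exchanges $\pi$ and $\pi'$, so it suffices to consider the event
\begin{equation}\label{event}
\Pi\ge1/2,\qquad\sum_i\sqrt{\pi_i}\le\sum_j\sqrt{\pi_j'},\qquad\text{every $M_n^{(i)}$ is good.}
\end{equation}
With $W=M_n^{(i)}$, define a norm on row vectors and two numbers by
$$\|y\|_i^2:=y(W^*W+\tau^2)^{-1}y^*,\qquad r_i:=4\tau\sum_j\|e_j\|_i,\qquad\Pi_i:=\tau^2\sum_j\|e_j\|_i^2.$$
These do not depend on $X_i$. The Schur complement formula gives $\pi_i=1/(1+\|X_i\|_i^2)$. Interlacing gives $\max(1,\Pi)\le\Pi_i\le\Pi+1$. Also $r_i\ge4$ and $r_i\ge4\sum_j\sqrt{\pi_j'}$.

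If $\|X_i\|_i>r_i$ then $\pi_i\le\sqrt{\pi_i}/r_i$. On the event \eqref{event} these $\pi_i$ sum to at most $1/4\le\Pi/2$, and $\Pi_i\le3\Pi$. Hence that event implies
\begin{equation}\label{weights}
\sum_{i:\ M_n^{(i)}\text{ good}}\frac{\pi_i}{\Pi_i}\I(\|X_i\|_i\le r_i)\ge\frac16.
\end{equation}

Let $\dist_i$ be the distance in $\|\cdot\|_i$ and let $R=3\log^3n$. We claim that, conditionally on a good $W=M_n^{(i)}$,
\begin{equation}\label{decouple}
\P(\|X_i\|_i\le r)\ll e^{-H}\P(\dist_i(X_i,V)\le Rr)+e^{-\mu}\qquad(0<r\le r_i).
\end{equation}
Grant this for now, and put $\pi_i^V:=1/(1+\dist_i(X_i,V)^2)$. Apply \eqref{decouple} at radius $\min(r,r_i)$ and integrate against $2r(1+r^2)^{-2}dr$. This gives, under the same conditioning,
$$\E\,\pi_i\I(\|X_i\|_i\le r_i)\ll e^{-H}R^2\,\E\pi_i^V+e^{-\mu}.$$
Since $\|y\|_i^2=\min_z(\|z\|^2+\tau^{-2}\|y-zW\|^2)$, the $\pi_i^V$ are the numbers $\pi_i$ of the matrix obtained by projecting the rows of $M_n$ orthogonally to $V$. By interlacing they sum to at most $\Pi+K$, so $\sum_i\pi_i^V/\Pi_i\le K+1$. The lemma now follows from \eqref{weights} and Markov's inequality.

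To prove \eqref{decouple} we may assume that its left side is at least $e^{-\mu}$. Apply Lemma \ref{lem:rank} to the norm $\|\cdot\|_i/r$. It suffices to prove \eqref{decouple} for each fixed $V$ satisfying \eqref{lowrank}. The set $J:=\{j:a_j\le\log n\}$ has
$$n-|J|\le(\mu+2)/p_*,\qquad p\sum_{j\in J}a_j^2\ll\log^3n.$$
Realize $J'$ as the set of $j\in J$ at which the noise in row $i$ has modulus at most $1/c_0$. Let $\mathcal F$ record $J'$ and the noise in that row outside $J'$. Given $\mathcal F$, the other noise entries are iid copies of $\bar\xi$, which is bounded and has variance $O(p)$.

Bernstein's inequality in Hilbert space \cite{Pin} says that a sum of independent centered vectors, of norm at most $a$ and total variance $\sigma^2$, has norm above $u$ with probability at most $2\exp(-u^2/(2\sigma^2+2au))$. So, modulo $V$, the row $X_i$ is within $r\log^3n$ of its conditional mean outside probability $e^{-\mu}$. Consequently
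\begin{equation}\label{either}
\P(\|X_i\|_i\le r\,|\,\mathcal F)\le e^{-\mu}\quad\text{or}\quad\P(\dist_i(X_i,V)\le Rr\,|\,\mathcal F)\ge1/2.
\end{equation}

Now let $v=(W^*W+\tau^2)^{-1/2}g$, where $g$ has iid standard complex gaussian coordinates. Then $y\cdot v$ is $\|y\|_i$ times a standard complex gaussian. Call $v$ \emph{regular} if $\|v\|_1\ge r_i/(8\tau)$ and $\|Wv\|_\infty\le2\sqrt{\log n}$. The first condition has probability at least $\pi/16$ by the Paley--Zygmund inequality. The second fails with probability at most $1/n$, since the rows of $W$ have $\|\cdot\|_i\le1$. So for each $y$ with $\|y\|_i\le r_i$, with probability at least $1/10$ the vector $v$ is regular and $|y\cdot v|\le3r_i$.

A regular $v$ has $3r_i\le t\|v\|_1$ and $\|Wv\|_\infty\le t\|v\|_1$. By Fubini's theorem and Lemma \ref{lem:F}(i),
$$\P(\|X_i\|_i\le r\,|\,\mathcal F)\le20e^{-H}+20\,\P_g\Big(v\text{ is regular and }F_q\Big(\frac{v_{J'}}{t\|v\|_1}\Big)<H\Big).$$
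The last probability has mean at most $e^{-\mu}$, because $W$ is good. Together with \eqref{either} this proves \eqref{decouple}.
\end{proof}

\section{Treatment of concentrated vectors}

Lemma \ref{lem:spread} comes from iterating the next lemma. As in \cite{BR}, we use rows with a single non-zero entry in a given set of columns. A net would cost a factor $\log L$ in the exponent, so we use a convexity argument in its place.

\begin{lemma}\label{lem:step}
There is $c>0$ such that the following holds with probability $1-e^{-\Omega(d)}$. Let $1\le k\le n/\sqrt d$ and $m=\lceil c\min(kd,n)\rceil$. If $\|M_n^{(i)}v\|_\infty\le cv_k^*$ for some $i$, then $\sum_{j>m}v_j^*\ge cmv_k^*/L$.
\end{lemma}

\begin{proof}
We choose a small $\zeta\le1/8$, then a large $C_1$, then a small $c$, such that $\tau:=(C_1+2)c$ satisfies $8\tau<\min(c_0,\zeta)$. Let $M_{[l]},N_{[l]}$ be the $l$th rows of $M,N_n$. Row $l$ is \emph{light} if $\|N_{[l]}\|_1\le C_1d$. This fails with probability $O(1/C_1)$.

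Let $S$ be a set of $k<\zeta/p$ columns. A row is \emph{$S$-simple} if it is light and has exactly one non-zero noise entry in $S$, of modulus at least $\zeta$. Fix $\eps_1>0$ with $(1-2\eps_1)(1+\eps_0)>1$. For suitable $\zeta,C_1$, a row is $S$-simple with probability at least $(1-\eps_1)kp$. By Chernoff's bound, fewer than $\zeta kd$ rows are $S$-simple with probability at most $e^{-(1-2\eps_1)kd}$. There are at most $n^k$ sets $S$. After discarding probability $e^{-\Omega(d)}$, we may assume that each has at least $\zeta kd$ simple rows.

Suppose that $v$ violates the lemma, with $v_k^*=1$. Let $S$ and $T$ index its $k$ and $2m$ largest coordinates, and let $v'=v-v_T$. Then $\|v'\|_1\le cm/L$ and $\|v'\|_\infty\le c/L$, so $|N_{[l]}\cdot v'|\le C_1c$ for light rows.

Sample $m$ coordinates independently with probabilities $|v_j'|/\|v'\|_1$ (Maurey's method). The resulting unbiased estimate $u$ of $v'$ has at most $m$ non-zero coordinates, and $\E\|M(u-v')\|^2\le L^2\|v'\|_1^2/m\le c^2m$. Fix $u$ with $\|M(u-v')\|^2\le c^2m$. Then $y=v_T$ and $z=v_T+u$ satisfy
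\begin{equation}\label{fit}
|\Re(N_{[l]}\cdot y+M_{[l]}\cdot z)|\le\tau,\qquad|\operatorname{Im}(N_{[l]}\cdot y+M_{[l]}\cdot z)|\le\tau
\end{equation}
for all but $m+1$ of the light rows. Here $z$ is supported on a set $T'$ of size $3m$. There are also $\iota_j\in\{\pm1,\pm i\}$ with $\Re(\iota_jy_j)\ge1/2$ for $j\in S$.

These inequalities define a non-empty polyhedron in $\C^T\times\C^{T'}$, a space of real dimension $10m$. Replace $(y,z)$ by its point of least norm. By Carath\'eodory's theorem for cones, this point is unchanged if we impose \eqref{fit} only on a suitable set $R$ of at most $10m$ rows. The number of choices of $(S,T,T',\iota,R)$ is at most $(O(n/m))^{15m}$.

Fix one choice and condition on the rows in $R$. This determines $(y,z)$, with $|y_j|\ge1/2$ on $S$. Say that a row outside $R$ \emph{fits} if it satisfies \eqref{fit}. We bound the probability that all but $m+1$ of the light rows outside $R$ fit.

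Suppose $kp\ge\zeta$. Let $N_{[l]}'$ be an independent copy of $N_{[l]}$. L\'evy's inequality for the largest of independent symmetric summands, with \eqref{c0}, gives
$$\P(\text{row $l$ fits})^2\le\P(|(N_{[l]}-N'_{[l]})\cdot y|\le4\tau)\le1-\tfrac12(1-e^{-c_0\zeta}).$$
For large $C_1$, each row is therefore light and does not fit with probability $\Omega(1)$, independently of $c$. Our event has probability $e^{-\Omega(n)}$, which beats the number of choices if $c$ is small.

Suppose $kp<\zeta$, and condition also on the columns outside $S$. Call a row outside $R$ \emph{forcing} if it would be light and would not fit, were its noise entries in $S$ all zero. This is decided by the conditioning. An $S$-simple row that fits is forcing, since $\zeta/2>4\tau$. So we may assume that there are $n'\ge\zeta kd/2$ forcing rows. All but $m+1$ of them must have a non-zero noise entry in $S$, which has probability at most $2^{n'}(kp)^{n'/2}\le(4kp)^{\zeta kd/4}$. For small $c$, the total over all choices is at most
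$$\big(O(1/(ckp))\big)^{30ckd}(4kp)^{\zeta kd/4}\le e^{-\Omega(kd)}.$$
Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Put $\phi(k)=k^{1+2\eps}v_k^*$. As $\|v\|_1=1$, some $k_0$ has $\phi(k_0)\ge\eps$. Suppose that $k_j\ge D^j$ and $\phi(k_j)\ge\eps(d/L)^j$. Then $j\le j_0$. If $k_j>cn/D$, we take $b=k_j$.

Otherwise $cv_{k_j}^*\ge\eps Dn^{-1-2\eps}(d/L)^{j_0}\ge\|M_n^{(i)}v\|_\infty$, so Lemma \ref{lem:step} applies, with $m\ge k_jD$. Since $\sum_{l>m}l^{-1-2\eps}\le m^{-2\eps}/(2\eps)$, some $k_{j+1}>m$ has
$$\phi(k_{j+1})\ge2\eps c\,m^{1+2\eps}v_{k_j}^*/L\ge2\eps cD^{1+2\eps}\phi(k_j)/L\ge(d/L)\phi(k_j).$$
We continue with $k_{j+1}$. The process stops because $j\le j_0$.
\end{proof}

\section{Treatment of structured vectors}

We prove Lemma \ref{lem:count} for one $W=M_n^{(i)}$; a union bound over $i$ finishes the proof. Add to the entries of $W$ independent variables uniform in the disc of radius $e^{-n}$. Any $n-1$ columns are then linearly independent almost surely, and the vectors under consideration have $\|Wv\|_\infty\le2$. Given such a vector with $H:=F_r(Lv_J)<\eta rn/8$, we must show $F_q(v)\le H+O(1)$.

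\vskip2mm\noindent{\it Step 1: many coordinates lie in a small set.}
Let $S=Z_r\cdot Lv_J$, and define $\P_*$ by $\Psi(g)=r\sum_{j\in J}\omega(gLv_j)$. Put
$$\chi(y):=\E_*\cos\Re(gy)=e^H\,\E e^{-|S-y|^2/2}.$$
The first formula shows that $\sqrt{1-\chi}$ is subadditive. The second, with the symmetry of $S$, gives $1-\chi(y)\le|y|^2/2$. So $\chi(y)\ge3/4$ and $|y-y'|\le1/4$ imply $\chi(y')\ge1/2$.

By \eqref{gibbs}, $\E_*\Psi\le H$. Hence some $y_0$ in the support of $\nu$ has $\sum_{j\in J}(1-\chi(y_0Lv_j))\le\eta n/8$. There is thus $I\subset J$ of size $\lceil\eta n/2\rceil$ on which $\chi(y_0Lv_j)\ge3/4$. Put $L'=12L/c_0$, and $\tilde\chi(u)=\chi(c_0y_0u/12)$ for $u\in\Z[i]$. Since $c_0\le|y_0|\le2/c_0$, we have $\sum_u\tilde\chi(u)\ll e^H$, and $\tilde\chi(u)\ge1/2$ whenever $|u-L'v_j|\le\sqrt2$ with $j\in I$. All such $u$ have $|u|\le R_0:=\exp(2n^{1/3})$.

The function $\tilde\chi$ is an average of cosines on $\Z^2$. Sample $O(\log R_0)$ of their frequencies and round them to multiples of $1/(100R_0)$. By Hoeffding's inequality, some such sample has an average within $1/8$ of $\tilde\chi$ on $\{|u|\le R_0\}$. Let $\Sigma$ be the part of this disc where that average is at least $3/8$. Then $\Sigma$ contains the points $u$ above and has size $O(e^H)$. It belongs to a deterministic family of $\exp(O(n^{2/3}))$ sets.

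\vskip2mm\noindent{\it Step 2: rounding.}
Let $a_l\in\{1,2,4,\dots\}$ be least such that row $l$ of $W$ has length at most $a_lL$. The $a_l$ are independent with $\E a_l=O(1)$, since $L\ge d$. So $\prod a_l\le e^{O(n)}$ outside probability $e^{-n}$, and only $e^{O(n)}$ sequences obey this bound. Let $\tilde W$ be $W$ with row $l$ divided by $a_l$.

We use random rounding, as in \cite{LTV}. For each $j\in I$ independently, move $v_j$ to a corner of its square in the grid $\Z[i]/L'$, preserving the mean. Leave the other coordinates alone. The result $v'$ has $\E\|\tilde W(v-v')\|^2\le n$. So we can choose $v'$ with
$$\|\tilde Wv'\|\le3\sqrt n,\qquad F_q(v-v')=O(1),$$
the latter by Lemma \ref{lem:F}(iii). With $H_1:=\lceil H\rceil\le n$, Step 1 puts $(I,v_I')$ in a deterministic family $\mathcal N(H_1)$ of size $\exp(O(n)+H_1|I|)$.

\vskip2mm\noindent{\it Step 3: the other coordinates.}
We integrate over the coordinates outside $I$. Fix $I$, a vector $u$ supported on $I$, a sequence $(a_l)$ as above, and $H'\ge0$. Let $\mathcal E$ be the ellipsoid of vectors $y$ supported outside $I$ with $\|\tilde Wy\|\le\sqrt n$. Let $\mathcal A(I,u,(a_l),H')$ be the event that some $v'$ with $v'_I=u$ and $\|\tilde Wv'\|\le3\sqrt n$ has $F_q(v'+y)\ge H'$ for at least half of the $y\in\mathcal E$, by volume. We claim that
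\begin{equation}\label{kacrice}
\P\big(\mathcal A(I,u,(a_l),H')\big)\le\exp\big(O(n)-H'(|I|-1)\big).
\end{equation}

Let $m=n-|I|$, let $T$ consist of the $m$ columns of $\tilde W$ outside $I$, and consider
$$\Xi:=\det(T^*T)\int_{w_I=u}e^{-\|\tilde Ww\|^2/2}\,\I(F_q(w)\ge H')\,dw.$$
We have $\det(T^*T)\operatorname{vol}(\mathcal E)=(\pi n)^m/m!\ge1$, so $\Xi\ge\frac12e^{-8n}$ on our event. By the Cauchy--Binet formula, $\det(T^*T)=\sum_R|\det T_R|^2$, the sum being over sets $R$ of $m$ rows. In the term of $R$, average first over the $|I|-1$ rows outside $R$. By Lemma \ref{lem:F}(i) and (ii), row $l$ contributes at most $a_l^2e^{-H'}$. After a linear change of variables, what remains is at most $(2\pi)^m$. Markov's inequality gives \eqref{kacrice}.

\vskip2mm\noindent{\it Step 4: the union bound.}
Let $C_2$ be a large constant. By \eqref{kacrice}, outside probability $e^{-n}$ none of the events $\mathcal A(I,0,(a_l),C_2)$ occurs, and neither does any $\mathcal A(I,u,(a_l),H_1+C_2)$ with $H_1\le n$ and $(I,u)\in\mathcal N(H_1)$.

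Then more than half of the $y\in\mathcal E$ have $F_q(y)<C_2$. For the $v'$ of Step 2, more than half have $F_q(v'+y)<H_1+C_2$. Choose $y$ with both properties. Lemma \ref{lem:F}(iv), applied to $v=(v'+y)-y+(v-v')$, gives $F_q(v)\le H+O(1)$. \qed

\section{Proof of Lemma \ref{lem:grow}}

Let $C\ge1$ exceed the constants in \eqref{gain}, \eqref{compare} and Lemma \ref{lem:F}(iii). Put
$$m=\lfloor\eta qn/(8\lambda)\rfloor,\qquad\delta=\tfrac12\log m,\qquad\beta=\min\big(\delta,\tfrac12\log(qb)-C\big),$$
$$t_0=e^{-C}a\sqrt{qb},\qquad s_*=\log(t_0/t),\qquad w=\log L.$$
Define $f(s)=F_q(e^sv_J/t_0)$, $h(s)=F_{q/m}(e^sv_J/t_0)$ and $u=f-h$. These functions are continuous, bounded and non-decreasing, and they vanish at $-\infty$. They satisfy \eqref{gain}, and $f(s_*)=H$. Lemma \ref{lem:F}(iii) gives $f(s)\ge s$ for $s\le\beta$. Since $H<\lambda\le\eta qn/(8m)$, \eqref{compare} gives
\begin{equation}\label{K}
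h(s+w)\ge f(s)-C\qquad(s\le s_*).
\end{equation}

Put $\theta=1-\eps$ and $R=\lceil2/\eps^2\rceil$. If $C'$ is large, then $\beta$ and $\delta$ are large in terms of $\eps$ and $C$, and
$$R\le G_0\le\beta-2C-3,\qquad G_{k+1}-G_k\le(1-3\eps)\delta.$$
Let $T_k=1+\sum_{i=1}^k(w-G_i)$, and let $x_k$ be the first point at which $\theta s-f(s)=T_k$. We show by induction that, as long as $x_0,\dots,x_k\le s_*$,
\begin{equation}\label{ind}
u(x_k)\ge G_k+C+1,\qquad f(x_k)\ge G_0+\dots+G_k.
\end{equation}
This proves the lemma. Indeed, there is then a least $k$ with $x_k>s_*$. For this $k$ we have $H\ge\sum_{i<k}G_i$ and $H\ge\theta s_*-T_k$, which gives \eqref{two}.

\vskip2mm\noindent{\it The case $k=0$.}
We have $x_0\ge\beta$, so $f(x_0)\ge\beta$. If $h(x_0)\le2$, then $u(x_0)\ge\beta-2$. Otherwise choose $s_1<s_2\le x_0$ with $h(s_1)=1$ and $h(s_2)=2$. By \eqref{gain}, $u(x_0)\ge u(s_2)\ge\delta-C-2$. In both cases \eqref{ind} holds.

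\vskip2mm\noindent{\it The function $h$ is nearly flat after $x_k$.}
Assume \eqref{ind} for $k$, and write $x=x_k$ and $y=x+\theta\delta$. By the definition of $x$,
\begin{equation}\label{slope}
f(x)-f(s)\le\theta(x-s)\qquad(s\le x).
\end{equation}
We claim that $h(y)<h(x)+R$. If not, there are $x\le s_1<s_2\le y$ with $s_2-s_1\le\delta/R$ and $h(s_2)\ge h(s_1)+1$. Put $l=x-s_1+\delta\ge\eps\delta$. Then \eqref{gain} with $z=s_2-x$ gives $f(x)-f(x-l)\ge l-\delta/R-C$. By \eqref{slope} this forces $\eps^2\delta\le\delta/R+C$, which is false.

\vskip2mm\noindent{\it The end of the flat stretch increases $u$.}
By \eqref{ind} there is $\sigma\le x$ with $f(\sigma)=h(x)+R+1+C$. By \eqref{K}, $h$ takes the value $h(x)+R+1$ at some point $y'\le\sigma+w$, and necessarily $y'>y$. Apply \eqref{gain} with $s_1=y$ and $s_2=y'$, and use $f(x-\eps\delta)\ge f(x)-\eps\delta$. With $\delta':=\theta\delta-C$ we obtain
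\begin{equation}\label{rise}
f(s)\ge f(x)+(s-y'+\delta')_+\qquad(x\le s\le y').
\end{equation}
In particular $u(y')\ge u(x)+\delta'-R-1\ge G_{k+1}+C+1$.

Also $\theta y'\le\theta\sigma+w\le f(\sigma)+T_k+w$. So for $x\le s\le y'$, \eqref{rise} gives
$$\theta s-f(s)\le\theta(y'-\delta')-f(x)\le T_k+w-u(x)-\theta\delta'+R+1+C<T_{k+1}.$$
At $s=x$ this says $T_k<T_{k+1}$. It follows that $x':=x_{k+1}>y'$, and hence $u(x')\ge G_{k+1}+C+1$.

\vskip2mm\noindent{\it The gains add up.}
Suppose $x'\le s_*$. If $x'-w\le x$, then
$$f(x'-w)\ge\theta(x'-w)-T_k=f(x')+T_{k+1}-T_k-\theta w\ge f(x')-G_{k+1}.$$
By \eqref{K} this would give $u(x')\le G_{k+1}+C$, a contradiction. So $x'-w>x$, and \eqref{K} gives $h(x')\ge f(x)-C$. Therefore $f(x')=h(x')+u(x')\ge f(x)+G_{k+1}$. This completes the induction, and with it the proofs of Theorems \ref{thm:main} and \ref{thm:sparse}. \qed

\end{document}
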